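\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\nb}{\bar n}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Av}{\mathbb{E}}

\begin{document}

\title{Optimal estimation of thermal losses without an idler: a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At zero temperature, Fock states estimate the loss of a bosonic channel at the ultimate quantum limit. At positive temperature the limit is reached by two-mode squeezed light, half of which must be stored as an idler. We determine when this memory is needed and how large it must be. If the coherent information of the channel for a thermal input of the allowed energy is positive, multimode superpositions of Fock states with random phases reach the limit with no idler, exponentially fast in the number of modes. One sequence of probes serves for all such losses and temperatures. If the coherent information is negative, its modulus is exactly the least idler entropy per mode with which the limit can be approached. Fock states, all other single-mode probes and all idler-free Gaussian probes miss the limit by a finite amount per mode at every positive temperature.
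\end{abstract}

\maketitle

\noindent{\bf Introduction.---} Consider an experimenter who has to measure the attenuation of a warm transmission line with a limited number of photons. She may send all of her light down the line. Alternatively, she may entangle it with an idler, which she must preserve and later measure jointly with the output. A good quantum memory is expensive, so she would like to know whether it buys any precision and how much of it she needs.

For a line at zero temperature the answer is known. Monras and Paris bounded the quantum Fisher information (QFI) on the loss angle by $4\nb$, where $\nb$ is the mean photon number \cite{MP}. Adesso {\it et al.} showed that Fock states attain this value for every loss, with no idler \cite{Adesso}. Nair extended this to all energies and mode numbers, allowing an idler \cite{Nair}. With thermal noise, the two-mode squeezed vacuum (TMSV) was found to be optimal among Gaussian probes, and among all probes at low brightness \cite{JDC,Gong,NairGu}. Recently Gardner, Gefen and Fadel proved that it is optimal at every energy \cite{GGF}. They also reported a gap between the TMSV and single-mode probes, and left the general behavior of this gap open. Fock states remain optimal for vanishing interaction times \cite{Gorecki,GGF}. To our knowledge, no idler-free probe was known to reach the limit at finite loss, temperature and energy, and no argument excluded multimode probes from doing so.

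Here we solve this problem for probes of arbitrarily many modes. The least idler entropy per mode needed to approach the ultimate limit is $\max\{0,-I_c\}$, where $I_c$ is the coherent information for a thermal input with $\nb$ photons. For $I_c>0$ we exhibit non-Gaussian probes that reach the limit with no idler. For $I_c<0$ we prove that no idler-free probe does.

The closest earlier construction is that of Zhou, Manes and Jiang \cite{ZMJ}. They used codes with random phases to remove ancillas from Hamiltonian estimation under Markovian noise, with fast error correction. In our setting nothing acts during the transmission, and the idler cannot always be removed. Ancillas of restricted dimension, for one use of a finite-dimensional channel, are studied in Ref.~\cite{Naikoo}. Our achievability proof uses the decoupling method of quantum Shannon theory \cite{decoupling}. The new steps are the passage from decoupling to the QFI, and the converse.

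\medskip
\noindent{\bf Thermal channels and quantum estimation.---} We describe the channel by its output mode
\begin{equation}
b=ta+re+sf^\dagger,\qquad t^2+r^2-s^2=1. \label{chan}
\end{equation}
Here $a$ is the signal, $e$ and $f$ are in the vacuum, and $t,r,s>0$ are smooth functions of the unknown parameter $\phi$. Loss into a bath with $n_T>0$ photons corresponds to
\begin{equation}
t=\cos\phi,\quad r=\sqrt{1+n_T}\,\sin\phi,\quad s=\sqrt{n_T}\,\sin\phi. \label{loss}
\end{equation}
Dots denote $\phi$-derivatives. We assume
\begin{equation}
\ell\equiv\frac{d}{d\phi}\ln\frac{t}{rs}\neq0. \label{ell}
\end{equation}
This holds for Eq.~(\ref{loss}) at all $\phi\in(0,\pi/2)$. It also holds for estimating $t$ at fixed background $s$, as in quantum illumination, and for estimating $s$ at fixed $t$.

A probe is any state of $M$ signal modes and an idler $A$, with mean total signal photon number $N\le\nb M$, where $\nb>0$ is fixed. We purify it with an inaccessible system $P$. Let $\Psi$ be the resulting vector, including the vacua of all $e_l,f_l$, $l=1,\dots,M$. The modes $b_l$ form the output $B$, and the $2M$ complementary modes form the environment $E$. The QFI of the state $\rho$ of $AB$ is \cite{QFI}
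\begin{equation}
H=\sup_X\{2\Tr[X\dot\rho]-\Tr[X^2\rho]\}, \label{var}
\end{equation}
where $X$ runs over bounded Hermitian operators on $AB$. It sets the variance attainable over many repetitions of the experiment.

We first put the purification bound \cite{purif} in the form we need. Let
\[
G=x(ae^\dagger-a^\dagger e)+y(a^\dagger f^\dagger-af)+z(e^\dagger f^\dagger-ef).
\]
Then $[b,G]=\dot b$ provided that
\[
\dot t=rx+sy,\qquad \dot r=sz-tx,\qquad \dot s=ty+rz .
\]
Using $t\dot t+r\dot r=s\dot s$, one checks that a solution is
\begin{gather}
x=\frac{(\nb+1)r\dot t-t\dot r}{D},\qquad y=\frac{\nb s\dot t+t\dot s}{D},\nonumber\\
z=\frac{\nb s\dot r+(\nb+1)r\dot s}{D}, \label{xyz}
\end{gather}
with $D=t^2+(\nb+1)r^2+\nb s^2$.

The three generators in $G$ span the tangent plane of the hyperboloid in Eq.~(\ref{chan}). A small change of $\phi$ is therefore implemented by a product of their exponentials, with initial velocities $x,y,z$. A finite-energy $\Psi$ lies in the domain of each generator. Hence $\Tr[X\dot\rho]=2\,{\rm Re}\bra{\Psi}X\ket{\xi}$, where
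\begin{equation}
\xi=\sum_l\xi_l,\qquad \xi_l=(x\,a_le_l^\dagger+y\,a_l^\dagger f_l^\dagger+z\,e_l^\dagger f_l^\dagger)\Psi. \label{xi}
\end{equation}
Completing the square in Eq.~(\ref{var}) gives
\begin{equation}
H=4\|\xi\|^2-4\Delta,\qquad \Delta=\inf_X\|X\Psi-\xi\|^2. \label{deficit}
\end{equation}
We call $\Delta$ the deficit. The terms in Eq.~(\ref{xi}) are mutually orthogonal, so
\begin{gather}
4\|\xi\|^2=4[x^2N+y^2(N+M)+z^2M]\le Mh, \label{norm}\\
h=\frac4D\left[\nb(\nb+1)\dot t^2+\nb\dot r^2+(\nb+1)\dot s^2\right], \label{h}
\end{gather}
with equality when $N=\nb M$. For Eq.~(\ref{loss}), with $\nu=\nb+n_T+2\nb n_T$,
\[
h=4\,\frac{\nb(\nb+1)\sin^2\phi+\nu\cos^2\phi}{1+\nu\sin^2\phi}.
\]
This is the limit of Ref.~\cite{GGF}, and it reduces to $4\nb$ at $n_T=0$.

The bound $Mh$ also holds if the $M$ uses are interleaved with arbitrary $\phi$-independent operations. The derivative is then still a sum of $M$ vectors, one for each use, with norms given by the same expression. They are orthogonal because the vector of a later use has the modes $e,f$ of that use excited at its input, while the vector of an earlier use does not.

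\medskip
\noindent{\bf Two-mode squeezed states.---} Let $\Psi_G$ correspond to a TMSV with $\nb$ signal photons and idler mode $c$. It satisfies
\begin{equation}
c^\dagger\Psi_G=\lambda a\Psi_G,\quad c\Psi_G=\lambda^{-1}a^\dagger\Psi_G,\quad \lambda=\sqrt{1+1/\nb}. \label{tmsv}
\end{equation}
Acting on $\Psi_G$, we therefore have $c^\dagger c\to a^\dagger a$ and
\begin{align*}
b^\dagger b&\to t^2a^\dagger a+s^2+rt\,ae^\dagger+st\,a^\dagger f^\dagger+rs\,e^\dagger f^\dagger,\\
bc&\to\lambda^{-1}(t\,a^\dagger a+t+s\,a^\dagger f^\dagger),\\
b^\dagger c^\dagger&\to\lambda(t\,a^\dagger a+r\,ae^\dagger).
\end{align*}
Set $\alpha=z/(rs)$ and $\beta=\sqrt{\nb(\nb+1)}\,t\ell/D$. By Eq.~(\ref{ell}), $\beta\ne0$. Equation~(\ref{xyz}) gives
\begin{equation}
x=r(\alpha t+\beta\lambda),\quad y=s(\alpha t+\beta/\lambda),\quad z=\alpha rs. \label{ab}
\end{equation}
Consider the observable
\[
K_1=\alpha b^\dagger b+\beta(bc+b^\dagger c^\dagger)+\alpha'c^\dagger c+\alpha'',
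\]
with real $\alpha',\alpha''$ chosen to cancel the $a^\dagger a$ and constant terms above. By Eq.~(\ref{ab}), $K_1\Psi_G=\xi_1$. Thus $\Delta=0$, and $M$ copies of the TMSV attain $Mh$, as found in Ref.~\cite{GGF}. We write $\Psi_G$ also for the $M$ copies.

For this probe each output mode is thermal, with $n_B=t^2\nb+s^2$ photons. The environment of each use is in a Gaussian state $\sigma_G$. It is a product of thermal states of two normal modes, with occupations \cite{HW}
\[
m_\pm=\tfrac12\Big[\sqrt{(\nb+n_B+1)^2-4t^2\nb(\nb+1)}-1\pm(\nb-n_B)\Big].
\]
Both are positive, because the radicand exceeds $(1+n_B-\nb)^2$ by $4\nb r^2$ and exceeds $(1+\nb-n_B)^2$ by $4(\nb+1)s^2$. With $g(m)=(m+1)\ln(m+1)-m\ln m$, the entropies per use and the coherent information are
\begin{gather}
S_B=g(n_B),\qquad S_E=g(m_+)+g(m_-),\nonumber\\
I_c=S_B-S_E. \label{Ic}
\end{gather}

\medskip
\noindent{\bf The cost of the idler.---} Fix a rate $R\ge0$ and let $d=\lfloor e^{RM}\rfloor$. Our probes are
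\begin{equation}
\ket{\psi_M}=\frac1{\sqrt d}\sum_{j=1}^d\sum_{\mathbf n}\omega_{j\mathbf n}\sqrt{\pi_{\mathbf n}}\,\ket{j}_A\ket{\mathbf n}. \label{probe}
\end{equation}
Here $\ket{\mathbf n}$ are the $M$-mode Fock states and $\pi_{\mathbf n}=\prod_l\nb^{n_l}/(\nb+1)^{n_l+1}$. The $\omega_{j\mathbf n}$ are independent, uniformly distributed phase factors, drawn once and known to the experimenter. Every such state is normalized and has $N=\nb M$. For $R=0$ it is a pure superposition of Fock states with no idler. We prove three statements.

\smallskip
(i) {\it With probability one, the sequence $\psi_M$ has the following property. For every family of channels (\ref{chan}) and every $\phi$ at which $R>-I_c$, there is $\mu>0$ such that $H\ge M(h-e^{-\mu M})$ for all large $M$.}

\smallskip
(ii) {\it If $0\le R<-I_c$, there is $\delta>0$ such that, for every $M$, every probe with idler entropy $S(A)\le RM$ has $H\le M(h-\delta)$.}

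\smallskip
(iii) {\it For every $k$, and whatever the sign of $I_c$, there is $\delta>0$ such that $H\le M(h-\delta)$ for every idler-free probe that is a mixture of products of states of at most $k$ modes each. The same holds for all idler-free Gaussian probes.}

\smallskip
By (i) and (ii), the infimum of the idler entropies per mode that allow $H/M\to h$ is
\begin{equation}
R_*=\max\{0,\,S_E-S_B\}. \label{cost}
\end{equation}
Below, $C$ denotes constants that depend neither on $M$ nor on the probe.

\medskip
\noindent{\bf Random superpositions of Fock states.---} We prove (i) in two steps. First we show that the environment cannot distinguish $\psi_M$ from $M$ copies of the TMSV. Then we show that this forces the QFI to be nearly the same.

{\it Decoupling.} Let $\sigma$ be the state of $E$. The average of $\ket{\psi_M}\bra{\psi_M}$ is $(\openone_A/d)\otimes\gamma^{\otimes M}$, with $\gamma$ thermal. Hence $\Av\sigma=\sigma_G^{\otimes M}$, and the average state $\bar\rho_B$ of $B$ is a product of thermal states.

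Fix $\eta>0$ with $2\eta<R+I_c$. Let $\Pi_B$ and $\Pi_E$ be the typical projectors of these two average states, so that
\[
\Pi_B\bar\rho_B\Pi_B\le e^{-M(S_B-\eta)},\qquad \Tr\Pi_E\le e^{M(S_E+\eta)}.
\]
The logarithms of the eigenvalues of both states are affine in independent geometric variables. By the Chernoff bound, both projectors fail with exponentially small probability. Thus $\Av\|\Psi-\tilde\Psi\|^2$ is exponentially small, where $\tilde\Psi=\Pi_B\Pi_E\Psi$.

Write $\tilde\Psi=\sum_i\omega_i\chi_i$ with $i=(j,\mathbf n)$. Put $\varrho_i=\Tr_E\ket{\chi_i}\bra{\chi_i}$ and $\tilde\sigma=\Tr_{AB}\ket{\tilde\Psi}\bra{\tilde\Psi}$. Averaging over the phases gives
\begin{align*}
\Av\|\tilde\sigma-\Av\tilde\sigma\|_2^2&=\sum_{i\ne i'}\big\|\Tr_{AB}\ket{\chi_i}\bra{\chi_{i'}}\big\|_2^2=\sum_{i\ne i'}\Tr[\varrho_i\varrho_{i'}]\\
&\le\Tr\Big[\Big(\sum_i\varrho_i\Big)^2\Big]\le d^{-1}e^{-M(S_B-\eta)}.
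\end{align*}
The last step uses $\sum_i\varrho_i\le(\openone_A/d)\otimes\Pi_B\bar\rho_B\Pi_B$. On the range of $\Pi_E$ we have $\|\cdot\|_1^2\le\Tr\Pi_E\,\|\cdot\|_2^2$. Also $\|\sigma-\tilde\sigma\|_1\le2\|\Psi-\tilde\Psi\|$. Therefore
\[
\Av\|\sigma-\sigma_G^{\otimes M}\|_1\le\big[d^{-1}e^{M(2\eta-I_c)}\big]^{1/2}+4\,\Av\|\Psi-\tilde\Psi\|,
\]
which is exponentially small. By Markov's inequality and the Borel--Cantelli lemma,
\begin{equation}
\epsilon\equiv\|\sigma-\sigma_G^{\otimes M}\|_1^{1/2} \label{eps}
\end{equation}
almost surely decays exponentially in $M$.

This holds simultaneously for the countably many channels with rational $t^2,s^2$ and $R>-I_c$. Any other channel with $R>-I_c$ can be turned into one of these by appending a weak thermal attenuator, since $I_c$ is continuous. Its environment is a subsystem of the environment of the composite channel, so its $\epsilon$ is no larger. Thus one sequence of probes works for all these channels.

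{\it From decoupling to the QFI.} The key fact is that $\xi$ can be produced from $\Psi$ by acting on the environment alone. The operators $o_1=ra-te$ and $o_2=sa^\dagger+tf$ commute with $b$ and $b^\dagger$, so they act on $E$. On any vector with $e,f$ in the vacuum,
\begin{align*}
o_2o_1&\to rs\,a^\dagger a,\\
o_1^\dagger o_1&\to r^2a^\dagger a-rt\,ae^\dagger,\\
o_2^\dagger o_2&\to s^2(a^\dagger a+1)+st\,a^\dagger f^\dagger,\\
o_1^\dagger o_2^\dagger&\to rs\,a^\dagger a+rt\,a^\dagger f^\dagger-st\,ae^\dagger-t^2e^\dagger f^\dagger.
\end{align*}
This system is triangular. Hence $\xi_l=Q_l\Psi$, where $Q_l$ is a quadratic polynomial in the environment modes of the $l$th use and does not depend on the probe. Let $Q=\sum_lQ_l$. All photon-number moments of $\Psi$ and $\Psi_G$ are finite, so both lie in the domains of $Q$ and $Q^\dagger$. In the product state $\Psi_G$ each $Q_l$ has zero mean, which gives $\|Q^\dagger\Psi_G\|\le C\sqrt M$.

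By Uhlmann's theorem and Eq.~(\ref{eps}), there is an isometry $W$ from $AB$ to the output and idler modes of the TMSV scheme with $\|W\Psi-\Psi_G\|\le\epsilon$. (If necessary, $\Psi_G$ is extended by a spectator system in a fixed state.) Since $W$ does not act on $E$, we have $W\xi=QW\Psi$.

Let $Y$ be a bounded observable of the TMSV scheme, and take $X=W^\dagger YW$ in Eq.~(\ref{var}). Then
\[
H\ge4\,{\rm Re}\bra{W\Psi}YQ\ket{W\Psi}-\|YW\Psi\|^2 .
\]
Because $Y$ commutes with $Q$,
\begin{multline*}
\bra{W\Psi}YQ\ket{W\Psi}-\bra{\Psi_G}YQ\ket{\Psi_G}\\
=\langle W\Psi-\Psi_G|YW\xi\rangle+\langle YQ^\dagger\Psi_G|W\Psi-\Psi_G\rangle.
\end{multline*}
The modulus of the right side is at most $C\epsilon\|Y\|\sqrt M$. Replacing $W\Psi$ by $\Psi_G$ in $\|YW\Psi\|^2$ costs at most $2\epsilon\|Y\|^2$.

Now let $K=\sum_lK_l$, so that $K\Psi_G=Q\Psi_G$. Let $K_L$ be $K$ with its spectrum clipped to $[-L\sqrt M,L\sqrt M]$, and choose $Y=2K_L$. Then
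\[
4\,{\rm Re}\bra{\Psi_G}YQ\ket{\Psi_G}-\|Y\Psi_G\|^2=Mh-4\|(K-K_L)\Psi_G\|^2.
\]
In $\Psi_G$ the $K_l$ are independent and identically distributed, with zero mean and finite moments. So $\langle K^4\rangle\le CM^2$, and
\[
\|(K-K_L)\Psi_G\|^2\le\frac{\langle K^4\rangle}{L^2M}\le\frac{CM}{L^2}.
\]
Altogether $H/M\ge h-C(L^{-2}+\epsilon L+\epsilon L^2)$. For $\epsilon\le1$, letting $L=\epsilon^{-1/4}$ gives
\begin{equation}
H\ge M(h-C\sqrt\epsilon).
\end{equation}
This proves (i).

\medskip
\noindent{\bf Probes with a small idler.---} We now prove (ii). From a nearly optimal observable we extract $M$ operators that behave like the idler modes of a TMSV. Their existence forces the environment to have nearly the entropy $MS_E$, and by purity $AB$ must carry as much. Let $X$ be any bounded Hermitian operator on $AB$.

{\it Extracting the idler modes.} Fix $0<\kappa<\min\{r^2,s^2\}$, and put $r_0^2=r^2-\kappa$ and $s_0^2=s^2-\kappa$. Using further vacuum modes, write $re=r_0e_0+\sqrt\kappa\,u$ and $sf=s_0f_0+\sqrt\kappa\,v$. Then
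\[
b=b_0+\sqrt\kappa\,w,\quad b_0=ta+r_0e_0+s_0f_0^\dagger,\quad w=u+v^\dagger.
\]
The mode $b_0$ is the output of a slightly less noisy channel, whose output system and environment we call $B_0$ and $E_0$. We have $\Psi=\Psi_0\otimes\ket0$, where $\ket0$ is the vacuum of all the $u_l,v_l$. Since $[w,w^\dagger]=0$, both $w_l$ and $w_l^\dagger$ commute with $X$.

Define the bounded operator $X_l=\bra0u_lX\ket0$. It commutes with all operators on $E_0P$, so it acts on $AB_0$. Its adjoint is
\[
X_l^\dagger=\bra0Xw_l^\dagger\ket0=\bra0w_l^\dagger X\ket0=\bra0v_lX\ket0 .
\]
The components of $X\Psi$ along the orthonormal vectors $u_l^\dagger\ket0$ and $v_l^\dagger\ket0$ are thus $X_l\Psi_0$ and $X_l^\dagger\Psi_0$. By Eqs.~(\ref{xi}) and (\ref{ab}), the corresponding components of $\xi$ are
\[
\sqrt\kappa\,(\alpha b_{0l}+\beta\lambda a_l)\Psi_0,\qquad
\sqrt\kappa\,(\alpha b_{0l}^\dagger+\beta\lambda^{-1}a_l^\dagger)\Psi_0.
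\]
Set $Z_l=(X_l/\sqrt\kappa-\alpha b_{0l})/\beta$, an operator on $AB_0$, and
\[
\varepsilon_l=\|(Z_l-\lambda a_l)\Psi_0\|^2+\|(Z_l^\dagger-\lambda^{-1}a_l^\dagger)\Psi_0\|^2.
\]
Bessel's inequality gives
\begin{equation}
\sum_l\varepsilon_l\le\frac{\|X\Psi-\xi\|^2}{\kappa\beta^2}. \label{bessel}
\end{equation}
So $Z_l$ approximately obeys the relations (\ref{tmsv}) of $c_l^\dagger$. From here on, $\Psi_G$, $\sigma_G$ and $m_\pm$ refer to the less noisy channel, and $\sigma$ is the state of $E_0P$.

{\it Mirroring the environment.} Let $p$ be one of the two normal modes of $\sigma_G$ in the $l$th use. Let $m>0$ be its occupation and $q=m/(m+1)$. A bipartite pure Gaussian state is a product of TMSVs that pair the normal modes of the two sides \cite{HW,BR}. Applying Eq.~(\ref{tmsv}) to the pair containing $p$, we obtain a linear combination $T_G$ of $b_0,b_0^\dagger,c,c^\dagger$ with
\[
(T_G-p)\Psi_G=0,\qquad(T_G^\dagger-qp^\dagger)\Psi_G=0.
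\]
In these two operators substitute $c^\dagger\to\lambda a$ and $c\to\lambda^{-1}a^\dagger$. The results are linear in $a,e_0,f_0$ and their adjoints, and they still annihilate $\Psi_G$. The vectors $a\Psi_G$, $a^\dagger\Psi_G$, $e_0^\dagger\Psi_G$, $f_0^\dagger\Psi_G$ are linearly independent. So the results contain only $e_0$ and $f_0$, and they annihilate $\Psi_0$ as well.

Let $T$ be $T_G$ with $c^\dagger$ replaced by $Z_l$ and $c$ by $Z_l^\dagger$. It follows that the vectors
\[
\delta_1=(T-p)\Psi_0,\qquad\delta_2=(T^\dagger-qp^\dagger)\Psi_0
\]
have squared norms at most $C\varepsilon_l$. Since $T$ acts on $AB_0$, the operators $\ket{T\Psi_0}\bra{\Psi_0}$ and $\ket{\Psi_0}\bra{T^\dagger\Psi_0}$ have the same partial trace over $AB_0$. That is,
\[
p\sigma-q\sigma p=\Tr_{AB_0}\big[\ket{\Psi_0}\bra{\delta_2}-\ket{\delta_1}\bra{\Psi_0}\big].
\]
Take a Schmidt decomposition $\Psi_0=\sum_j\theta_j\ket j\ket{j'}$, with $\ket j$ a basis of $E_0P$ and $\theta_j=0$ allowed. For $\theta_i+\theta_j>0$, the matrix elements of the last equation read
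\[
(\theta_j^2-q\theta_i^2)\,p_{ij}=\theta_i\langle\delta_2|j,i'\rangle-\theta_j\langle i,j'|\delta_1\rangle .
\]
We divide by $\theta_j+\sqrt q\,\theta_i$ and sum the squared moduli. This yields
\begin{equation}
\|p\sqrt\sigma-\sqrt{q}\sqrt{\sigma}\,p\|_2\le\|\delta_1\|+\|\delta_2\|/\sqrt q\le C\sqrt{\varepsilon_l}. \label{dir}
\end{equation}

{\it Entropy of the environment.} The square of the left side of Eq.~(\ref{dir}) is the Dirichlet form of the quantum Ornstein--Uhlenbeck semigroup, and the next step amounts to its spectral gap \cite{CFL}. Regard $\sqrt\sigma$ as a unit vector on two copies of $E_0P$, and let $\tilde p$ be the copy of $p$. Right multiplication by $p$ then becomes $\tilde p^\dagger$. The operators
\[
J_1=\frac{p-\sqrt q\,\tilde p^\dagger}{\sqrt{1-q}},\qquad J_2=\frac{\tilde p-\sqrt q\,p^\dagger}{\sqrt{1-q}}
\]
are two independent modes of the system $p\tilde p$. Their joint vacuum is a TMSV with occupation $m$. Because $\sqrt\sigma$ is Hermitian, they have the same mean occupation $\zeta$, and Eq.~(\ref{dir}) says that $\zeta\le C\varepsilon_l$.

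This has two consequences. First, $S(p\tilde p)\le2g(\zeta)$. Second, the weight outside the joint vacuum is at most $2\zeta$. So the state of $p$ is within $2\sqrt{2\zeta}$, in trace norm, of the thermal state with occupation $m$.

We use strong subadditivity and lower semicontinuity of the entropy \cite{Wehrl}. All entropies below are finite, because the energy and $S(A)$ are finite. Let ``rest'' denote $E_0P$ without $p$. Strong subadditivity in the form $S(p|{\rm rest})+S(p|\tilde p)\ge0$, together with $S(\tilde p)=S(p)$, gives
\[
S(p|{\rm rest})\ge S(p)-2g(\zeta).
\]
Fix $\eta>0$. By lower semicontinuity there is $\zeta_0>0$ such that $S(p)\ge g(m)-\eta$ whenever $\zeta\le\zeta_0$. Since $S(p)\ge0$, we get $S(p)\ge g(m)-\eta-g(m)\zeta/\zeta_0$ for all $\zeta$. By concavity, $2g(\zeta)\le\eta+C_\eta\zeta$. Hence, with a new constant $C_\eta$,
\[
S(p|{\rm rest})\ge g(m)-2\eta-C_\eta\varepsilon_l .
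\]

We sum this over the $2M$ normal modes. The chain rule and strong subadditivity give $S(E_0P)\ge S(P)+\sum_pS(p|{\rm rest})$. Using Eq.~(\ref{bessel}), and taking the infimum over $X$, we find
\begin{equation}
S(E_0P)\ge M(S_E^{(\kappa)}-4\eta)-C_{\eta,\kappa}\Delta, \label{low}
\end{equation}
where $S_E^{(\kappa)}$ is $S_E$ for the less noisy channel. On the other hand, $\Psi_0$ is pure and $B_0$ has at most $n_BM$ photons on average. Therefore
\begin{equation}
S(E_0P)=S(AB_0)\le S(A)+S(B_0)\le M(R+S_B). \label{up}
\end{equation}
If $R<S_E-S_B$, continuity lets us choose $\kappa$ and $\eta$ with $S_E^{(\kappa)}-4\eta>R+S_B$. Equations~(\ref{low}) and (\ref{up}) then bound $\Delta/M$ below by a positive constant. With Eqs.~(\ref{deficit}) and (\ref{norm}), this proves (ii).

\medskip
\noindent{\bf Fock, Gaussian and few-mode states.---} To prove (iii), keep $x,y,z$ as in Eq.~(\ref{xyz}) and fix any allowed $\kappa$. The estimate $\zeta\le C\varepsilon_l$ and Eq.~(\ref{bessel}) hold for probes of any finite energy. We claim that pure idler-free states of $j\le k$ modes, with at most $2\nb k$ photons on average, have $\Delta\ge\Delta_0$ for some $\Delta_0>0$.

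Suppose not. Then there is a sequence of such states with the same $j$ and $\Delta\to0$. Sets of bounded energy are compact, so a subsequence converges to a pure state $\psi$. Along it all the occupations $\zeta$ tend to zero, so the state of $E_0$ tends to $\sigma_G^{\otimes j}$. Thus $\psi$ and the thermal input $\gamma^{\otimes j}$ give the same state of $E_0$. But $E_0$ contains the operators $r_0a_l-te_{0l}$. Their characteristic function is that of the input, rescaled and multiplied by a Gaussian. So $\psi$ is thermal, which contradicts its purity.

Now take a mixture of products of pure states of blocks of at most $k$ modes. The QFI is convex and additive. By Eqs.~(\ref{deficit}) and (\ref{norm}), $Mh-H$ is at least four times the mean total deficit of the blocks. There are at least $M/k$ blocks, and on average at most $M/2k$ of them have more than $2\nb k$ photons. Hence $H\le M(h-2\Delta_0/k)$.

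Finally, every Gaussian state is a mixture of pure Gaussian states. Each of these is a passive unitary applied to a product of single-mode states \cite{BM}. Passive unitaries conserve the photon number and commute with $M$ copies of the channel. So the bound for $k=1$ applies, and (iii) is proved.

\medskip
\noindent{\bf Location of the threshold.---} For the loss channel (\ref{loss}), $I_c\to g(\nb)>0$ as $\phi\to0$. At every energy and temperature there is therefore an interval of losses on which the idler-free states (\ref{probe}) reach the limit. By (iii), on this interval they outperform every Fock, single-mode or Gaussian probe without an idler, once $M$ is large.

At high energy, $I_c\to\ln\cot^2\phi-g(n_T)$ \cite{HW}. For $\nb=n_T$ the condition $I_c>0$ reads $2g(m)<g(\nb)$, where $m(m+1)=\nb(\nb+1)\sin^2\phi$. For $\nb=n_T=1$, this admits losses $\sin^2\phi$ up to about $19\%$.

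If $\sin^2\phi\ge1/2$, an idler is needed at every $n_T>0$. Indeed, the channel is a pure loss of transmissivity $\tau=t^2/(1+s^2)<1/2$ followed by an amplifier. Data processing then gives $I_c\le g(\tau\nb)-g((1-\tau)\nb)<0$. The cost $R_*$ is always smaller than the entropy $g(\nb)$ of the TMSV idler, and it tends to that value as $t\to0$.

The optimality of Fock states at all losses \cite{Adesso} is thus special to zero temperature. There $s=0$, and the noise $w$ used in the converse cannot be split off.

\medskip
\noindent{\bf Discussion.---} We have determined the quantum memory required for optimal estimation of a thermal bosonic channel. When the coherent information is positive, the output of a suitable non-Gaussian probe already contains all the entanglement that an idler would provide. Otherwise the missing amount has to be stored. It equals the conditional entropy $S_E-S_B$ of the TMSV idler given the output, the quantity that also sets the cost of state merging \cite{merging}.

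The probes (\ref{probe}) depend only on $\nb$ and $R$. The measurement, however, is collective and depends on the working point, and we give no efficient implementation of either. The converse concerns probes sent in parallel, with no operations between uses. We have not found the exact idler-free optimum for $I_c<0$. On the boundary $I_c=0$ we have shown only that every positive rate suffices. It would be of practical interest to know whether structured bosonic codes can replace the random phases.

\end{document}
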